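\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\shock}{\Gamma_{\rm shock}}
\newcommand{\sonic}{\Gamma_{\rm sonic}}
\newcommand{\Wedge}{\Gamma_{\rm wedge}}
\newcommand{\bs}{\beta_{\rm s}}
\newcommand{\bd}{\beta_{\rm d}}
\newcommand{\uu}{\mathbf u}
\newcommand{\ee}{\mathbf e}
\newcommand{\cc}{\mathsf c}
\newcommand{\sn}{\mathsf s}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\arccot}{arccot}
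\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Prandtl--Meyer reflection at the wedge vertex]
{Prandtl--Meyer Reflection at the Wedge Vertex:\\ Exact Asymptotics, Optimal Regularity,\\ and Sharp Decay Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35M10, 35R35, 35B40, 35B65, 35L67, 76H05}
\keywords{Prandtl--Meyer reflection, potential flow, transonic shock, free boundary, corner singularity, sonic angle, detachment angle, long-time asymptotics}

\begin{abstract}
We study the Prandtl--Meyer reflection configurations, the self-similar potential flows that form when a uniform supersonic stream meets a solid wedge. Bae, Chen, and Feldman constructed them for all wedge angles below the detachment angle and showed that they tend to the steady weak shock as $t\to\infty$. From the sonic angle on, the speed of this convergence is decided by a free boundary problem at the wedge vertex, for which their theory gives upper bounds with non-sharp exponents. We find the exact leading term of every admissible solution at the vertex. It is given by one formula, valid uniformly from the sonic angle to the detachment angle, with an amplitude bounded above and below. Consequently, the local $L^1$ distance to the weak shock has the exact order $t^{\rho_0+1/2}e^{-C\sqrt t}$ at the sonic angle, $t^{-\alpha}$ between the two angles, and $1/\log t$ at the detachment angle. Here $\rho_0$ is the density ratio, and $C$ and $\alpha$ are explicit. The formula also gives the optimal regularity at the vertex, except when $\alpha$ is a positive integer. For the proof, we transfer the problem to a half-strip, identify the cross-sectional profile by a Liouville argument, and derive a differential equation for the amplitude.
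\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the speed at which an unsteady supersonic potential flow past a wedge settles down to a steady shock. If the half-angle $\theta_{\rm w}$ of the wedge is below the detachment angle $\theta_{\rm d}$, two attached steady shocks are possible, and Prandtl \cite{Pr} conjectured that the weaker one is selected. The flow behind it is supersonic if $\theta_{\rm w}$ is below the sonic angle $\theta_{\rm s}$, and subsonic if $\theta_{\rm w}>\theta_{\rm s}$.

Elling--Liu \cite{EL} constructed, for a class of angles below $\theta_{\rm s}$, a self-similar solution which starts from the uniform stream and converges to the weak shock. Bae--Chen--Feldman \cite{BCF} extended this to all $\theta_{\rm w}<\theta_{\rm d}$ by the methods of Chen--Feldman \cite{CF}. Chen--Feldman--Xiang \cite{CFX} proved that the curved shock is convex, Elling \cite{E2} excluded the analogous configuration with a strong shock, and a related four-shock problem was solved in \cite{CCHLW}.

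Since the flow depends only on $\mathbf x/t$, its long-time behavior is the behavior of its profile at the wedge vertex. For $\theta_{\rm w}<\theta_{\rm s}$, the steady state is reached in finite time on every bounded set. For $\theta_{\rm s}\le\theta_{\rm w}<\theta_{\rm d}$, the vertex is a corner of a free boundary problem. In \cite[Theorem 2.16]{BCF} the potential is shown to be $C^{1,\bar\alpha}$ there for some unspecified $\bar\alpha\in(0,1)$, and \cite[Proposition 3.39]{BCF} improves this to $C^{2,\bar\alpha}$ near the sonic angle. These are upper bounds, and they are not uniform as $\theta_{\rm w}\to\theta_{\rm d}$. For the linearized corner problem, Elling \cite[Proposition 3]{E1} showed that the first exponent is larger than, equal to, or smaller than one for weak, critical, or strong shocks. In steady flow, the power-law singularity at the tip goes back to the hodograph analysis of Guderley \cite{Gu}; see also Busemann \cite{Bu}. Rigorous stability results for steady transonic and sonic shocks are given in \cite{CCF,La}.

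Such an exponent does not by itself determine the behavior of the global solution. The corresponding mode could be absent. Moreover, the linear corner problem breaks down at both ends of the range: the equation degenerates at $\theta_{\rm s}$, and the two boundary conditions become linearly dependent at $\theta_{\rm d}$.

Our aim is to determine the leading term of every admissible solution on the whole closed range $[\theta_{\rm s},\theta_{\rm d}]$. At a fixed point of the wedge, the velocity differs from its steady value by a quantity of exact order
\[
t^{\rho_0+1}e^{-C\sqrt t}\quad(\theta_{\rm w}=\theta_{\rm s}),\qquad
t^{-\alpha}\quad(\theta_{\rm s}<\theta_{\rm w}<\theta_{\rm d}),\qquad
\frac1{\log t}\quad(\theta_{\rm w}=\theta_{\rm d}),
\]
where
\[
1+\alpha=\frac{\arccot\big(\rho_0\sqrt{1-M^2}\,\tan\beta\big)}{\arctan\big(\sqrt{1-M^2}\,\tan\beta\big)}.
\]
Here $\rho_0$ is the density ratio of the weak shock, $M$ is the Mach number behind it, and $\beta$ is its angle with the wedge. The three laws are special cases of one formula (Theorem \ref{thm:law}), which is uniform in the angle and therefore also describes the transitions between them. At the detachment angle the decay is a purely nonlinear effect, and its coefficient is explicit.

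In \S\ref{sec:main} we recall the admissible solutions and state the theorems. In \S\ref{sec:est} we prove that the velocities are equicontinuous at the vertex up to the detachment angle. This also produces an admissible solution at $\theta_{\rm d}$, a case not covered in \cite[Remark 2.32]{BCF}, so that our endpoint statements are not empty. In \S\ref{sec:strip} we flatten the shock, map the corner to a half-strip, and identify the profile across the strip. The amplitude is computed in \S\ref{sec:amp}. The regularity and the decay rates are deduced in \S\ref{sec:reg}. Two appendices contain the computations on the shock polar and the elliptic estimates that we quote.

Besides the global estimates of \cite{BCF}, listed in Proposition \ref{prop:BCF}, we borrow three classical devices. The flattening is a partial hodograph transform, as in \cite{CF}. The strip coordinates are a form of Busemann's conical transformation, which Lighthill \cite{Li} used for linearized shock diffraction. Averaging the logarithm of a complex gradient over cross-sections is an idea from the conformal mapping of strips; cf.\ Warschawski \cite{Wa}.

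We close with the limits of the results. They concern the self-similar solutions, not general initial data. Uniformity in the angle is proved for a fixed normal component of the incoming velocity, which is the parametrization of \cite{BCF}. At the countably many angles for which $\alpha$ is a positive integer, we obtain the exact leading term and decay rate, but not the best regularity class. Uniqueness of admissible solutions is never used.

\section{Mathematical Problems and Main Theorems}\label{sec:main}

\subsection{Mathematical problems}
Fix $\gamma\ge1$. Let $h(\rho)=(\rho^{\gamma-1}-1)/(\gamma-1)$, with $h=\log\rho$ if $\gamma=1$, and let $c^2=\rho^{\gamma-1}$. The potential flow equations are
\[
\partial_t\rho+\nabla_{\mathbf x}\cdot(\rho\nabla_{\mathbf x}\Phi)=0,\qquad
\partial_t\Phi+\tfrac12|\nabla_{\mathbf x}\Phi|^2+h(\rho)=\tfrac12u_\infty^2 .
\]
We put the origin $O$ at the vertex and the $x_1$--axis along the upper face of the wedge. The upper half of the flow domain is then the sector $\Lambda$ of polar angles in $(0,\pi-\theta_{\rm w})$, with the slip condition on $\partial\Lambda$. The initial state has density $1$ and velocity
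\[
\uu_\infty=u_\infty(\cos\theta_{\rm w},-\sin\theta_{\rm w})=:(q_1,-v_\infty),\qquad u_\infty>1 .
\]
For $\xi=\mathbf x/t$ and $\Phi=t(\vphi(\xi)+\frac12|\xi|^2)$, the equations become
\begin{equation}\label{eq:pf}
{\rm div}(\rho D\vphi)+2\rho=0,\qquad h(\rho)=\tfrac12u_\infty^2-\tfrac12|D\vphi|^2-\vphi .
\end{equation}
Three uniform states occur:
\[
\vphi_\infty=-\tfrac12|\xi|^2+\uu_\infty\cdot\xi,\qquad
\vphi_0=-\tfrac12|\xi|^2+q_0\xi_1,\qquad
\vphi_1=-\tfrac12|\xi|^2+q_1\xi_1-v_\infty\eta_1 .
\]
State $\vphi_0$, with velocity $\uu_0=(q_0,0)$, lies behind the steady shock $\mathcal S_0=\{\xi_2=\tau\xi_1\}$, where $\tau=\tan\beta$. State $\vphi_1$ lies behind the normal shock $\mathcal S_1=\{\xi_2=\eta_1\}$. Their densities and sound speeds are denoted by $\rho_j$ and $c_j$.

As in \cite{EL,BCF}, the parameters are $v_\infty>0$ and $\beta\in(0,\frac\pi2)$. With $J(\rho)=\sqrt{2h(\rho)(\rho-1)/(\rho+1)}$, they determine the other quantities through
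\[
J(\rho_0)=\frac{v_\infty}{\cos\beta},\quad q_0\sin\beta=\frac{J(\rho_0)}{\rho_0-1},\quad q_1=q_0+v_\infty\tau,\quad
J(\rho_1)=v_\infty,\quad \eta_1=\frac{v_\infty}{\rho_1-1}.
\]
All steady attached shocks arise in this way \cite[Lemma 2.19]{BCF}. Throughout the paper, $\gamma$ and $v_\infty$ are fixed.

The Mach number $M=q_0/c_0$ decreases in $\beta$ and equals $1$ at the sonic angle $\bs$. For $\beta\ge\bs$, set $k=\sqrt{1-M^2}$. The detachment angle $\bd>\bs$ is characterized by
\begin{equation}\label{eq:detach}
\rho_0k^2\tau^2=1,
\end{equation}
and the weak shocks are those with $\beta<\bd$; see \cite[Remark 2.21, Lemmas 2.22 and A.4]{BCF} and Lemma \ref{lem:polar}. The range $\beta\in[\bs,\bd]$ corresponds to $\theta_{\rm w}\in[\theta_{\rm s},\theta_{\rm d}]$.

Let $\sonic$ be the closed arc of $\partial B_{c_1}((q_1,0))$ in $\{\xi_1>q_1,\ 0\le\xi_2\le\eta_1\}$, with upper endpoint $P_2$ and lower endpoint $P_3$. The following is Case II of \cite[Definition 2.24]{BCF}, after a translation.

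\begin{definition}[Admissible solutions]\label{def:adm}
Let $\beta\in[\bs,\bd]$. A function $\vphi\in C^{0,1}_{\rm loc}(\overline\Lambda)$ is an admissible solution if the following hold.
\begin{itemize}
\item[(i)] A curve $\shock\subset\Lambda\setminus\overline{B_1(\uu_\infty)}$ joins $O$ to $P_2$. It is $C^2$ in its interior, $C^1$ up to its endpoints, and tangent to $\mathcal S_1$ at $P_2$. Together with $\sonic$ and $\Wedge=OP_3$, it bounds a Jordan domain $\Omega$.
\item[(ii)] $\vphi\in C^3(\Omega)\cap C^2(\overline\Omega\setminus(\{O\}\cup\sonic))\cap C^1(\overline\Omega)$. It equals $\vphi_1$ below $\mathcal S_1$ to the right of $\sonic$, and $\vphi_\infty$ in the rest of $\Lambda\setminus\Omega$. It solves \eqref{eq:pf} in $\Omega$, and, with $\nu$ the inner unit normal,
\begin{align*}
&\vphi=\vphi_\infty,\ \ \rho\,\partial_\nu\vphi=\partial_\nu\vphi_\infty\quad\text{on }\shock,
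&&\partial_{\xi_2}\vphi=0\quad\text{on }\Wedge,\\
&(\vphi,D\vphi)=(\vphi_1,D\vphi_1)\quad\text{on }\sonic,
&&(\vphi,D\vphi)=(\vphi_0,D\vphi_0)\quad\text{at }O .
\end{align*}
\item[(iii)] $|D\vphi|<c$ in $\overline\Omega\setminus(\{O\}\cup\sonic)$.
\item[(iv)] $\max\{\vphi_0,\vphi_1\}\le\vphi\le\vphi_\infty$ in $\Omega$.
\item[(v)] $\partial_{\ee}(\vphi_\infty-\vphi)\le0$ in $\Omega$ for $\ee=(\cos\beta,\sin\beta)$ and $\ee=(-1,0)$.
\end{itemize}
\end{definition}

By \cite[Theorem 2.31]{BCF}, admissible solutions exist for $\beta<\bd$. We write
\[
\psi:=\vphi-\vphi_0\quad\text{in }\overline\Omega,
\]
so that $D\psi(\mathbf x/t)$ is the deviation of the velocity from $\uu_0$. Numerical subscripts on $\psi$, and on the functions $U$ and $G$ below, denote partial derivatives. We set $\ee_1=(1,0)$ and $\ee_2=(0,1)$.

\subsection{Coordinates at the vertex}
At $k=0$, every formula is understood as its limit for $k\to0$ with $M=\sqrt{1-k^2}$. Define
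\begin{equation}\label{eq:exps}
b=\frac{\arctan(k\tau)}{k},\qquad \lambda=\frac{\arccot(\rho_0k\tau)}{b},\qquad \mu=\lambda-k,\qquad \alpha=\frac\mu k .
\end{equation}
The first three are continuous on $[\bs,\bd]$, and $b,\lambda>0$. By \eqref{eq:detach}, $\mu>0$ for $\beta<\bd$ and $\mu=0$ for $\beta=\bd$. Introduce $(X,Y)$ by
\begin{equation}\label{eq:XY}
\xi=\frac{c_0}{N}\Big(\cos kY,\ \frac{\sin kY}{k}\Big),\qquad N=\frac{\cosh kX-M\cos kY}{k^2}.
\end{equation}
This maps $\{X\ge1,\ 0\le Y\le b\}$ diffeomorphically onto a punctured neighborhood of $O$ in the sector $\{0\le\xi_2\le\tau\xi_1\}$, and this sector contains $\overline\Omega$. The vertex corresponds to $X=\infty$. With $z=\xi_1+ik\xi_2$, the inverse map is
\begin{equation}\label{eq:inv}
\begin{aligned}
&\cosh kX=(k^2c_0+M\xi_1)/|z|,\quad kY=\arg z&&\text{if }k>0,\\
&X=\sqrt{2c_0\xi_1-|\xi|^2}\,/\xi_1,\quad Y=\xi_2/\xi_1&&\text{if }k=0 .
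\end{aligned}
\end{equation}
The rate function is
\begin{equation}\label{eq:R}
\cR(X)=\Big(\frac{1-e^{-kX}}{k}\Big)^{2\rho_0+2}\,\frac{\mu}{e^{\mu X}-1},
\end{equation}
where the last factor is $1/X$ if $\mu=0$. Finally, with all quantities evaluated at $\beta=\bd$, set
\begin{equation}\label{eq:K}
K=\frac{2q_0(\rho_0+1)\arctan(\rho_0^{-1/2})}{\sqrt{\rho_0}}
\Big(\frac{M^2(1+\gamma M^2)}{k^2}+\frac{2(\rho_0+k^2)}{\rho_0-1}\Big)^{-1},\qquad A_{\rm d}=Kk^{2\rho_0+1}.
\end{equation}

\subsection{Main theorems}

\begin{theorem}[Asymptotic law at the vertex]\label{thm:law}
There are a constant $C$ and a function $\eps(r)$ with $\eps(0+)=0$, both depending only on $(\gamma,v_\infty)$, with the following property. For every admissible solution with $\beta\in[\bs,\bd)$, there is $A\in[C^{-1},C]$ such that
\begin{equation}\label{eq:law}
\Big|\frac{D\psi(\xi)}{A\,\cR(X)}-(\cos\mu Y,\,-k\sin\mu Y)\Big|\le\eps(|\xi|)
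\qquad\text{for }\xi\in\overline\Omega,\ 0<|\xi|\le C^{-1}.
\end{equation}
Moreover, $A\to A_{\rm d}$ as $\beta\to\bd$.

For $\beta=\bd$, admissible solutions exist, and each of them satisfies \eqref{eq:law} with $A=A_{\rm d}$. In this case $C$ and $\eps$ may depend on the solution.
\end{theorem}

The shock is a graph $\xi_2=f(\xi_1)$; see Lemma \ref{lem:mono}. In the next theorem, $a$ and $a'$ are positive constants depending on the solution, and $C^{1+\alpha}$ means $C^{1+\lfloor\alpha\rfloor,\,\alpha-\lfloor\alpha\rfloor}$.

\begin{theorem}[Optimal regularity at the vertex]\label{thm:reg}
Every admissible solution has the following properties in $\overline\Omega$ near $O$.

\smallskip
\noindent{\bf Case I.} $\beta=\bs$. The functions $\psi$ and $f-\tau\xi_1$ are $C^\infty$ up to $O$ and vanish there to infinite order, and
\[
D\psi=a\,\xi_1^{-\rho_0-1}\exp\Big(-\frac\pi\tau\sqrt{\frac{c_0}{2\xi_1}}\Big)\Big(\cos\Big(\frac{\pi\xi_2}{2\tau\xi_1}\Big)\ee_1+o(1)\Big).
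\]

\noindent{\bf Case II.} $\bs<\beta<\bd$. The expansions
\[
\psi=a\re z^{1+\alpha}+o(|\xi|^{1+\alpha}),\qquad f=\tau\xi_1-a'\xi_1^{1+\alpha}+o(\xi_1^{1+\alpha})
\]
hold and may be differentiated any number of times. Thus $\psi$ and $f$ are $C^{1+\alpha}$ up to $O$. If $\alpha\notin\mathbb N$, neither is $C^{1+\alpha'}$ for any $\alpha'>\alpha$.

\smallskip
\noindent{\bf Case III.} $\beta=\bd$. Then
\[
D\psi=\frac{K\,(\ee_1+o(1))}{\log(1/|\xi|)},\qquad f'=\tau-\frac{K+o(1)}{v_\infty\log(1/\xi_1)} .
\]
The velocity has the modulus of continuity $C/\log(1/r)$. Neither the velocity nor $f'$ is H\"older or Dini continuous at $O$.

\smallskip
The exponent $\alpha$ decreases strictly from $\infty$ to $0$ as $\beta$ increases from $\bs$ to $\bd$. The potential is $C^{1,1}$ up to $O$ if and only if $(2\rho_0+1)k^2\tau^2\le1$. The passage from Case II to Case III is described by
\begin{equation}\label{eq:cross}
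D\psi=\frac{K\alpha}{|\xi|^{-\alpha}-1}\,(\ee_1+o(1))\qquad\text{as }(\beta,\xi)\to(\bd,O)\text{ jointly}.
\end{equation}
\end{theorem}

In particular, the curvature of the shock at the vertex is finite and nonzero at exactly one angle, where $\alpha=1$. This is the analogue of the Crocco angle of steady flow.

Let $(\bar\rho,\bar\Phi)$ be the steady solution with shock $\mathcal S_0$, and set
\[
\cE(t,R)=\int_{\Lambda\cap\{x_1<R\}}\big(|\nabla_{\mathbf x}\Phi-\nabla_{\mathbf x}\bar\Phi|+|\rho-\bar\rho|\big)(t,\mathbf x)\dd\mathbf x .
\]
The long-time convergence in \cite{BCF} amounts to $\cE(t,R)\to0$ for each $R$. We write $F_1\asymp F_2$ if $F_1/F_2$ lies between two positive constants.

\begin{theorem}[Sharp decay rates]\label{thm:rate}
For every admissible solution and $t\ge CR$,
\begin{equation}\label{eq:E}
\cE(t,R)\asymp R^2\sqrt{k^2+R/t}\ \cR(X)\big|_{\xi=(R/t,\,0)},
\end{equation}
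with constants that depend only on $(\gamma,v_\infty)$ when $\beta<\bd$. In particular,
\[
\frac{\cE(t,R)}{R^2}\asymp
\begin{cases}
(t/R)^{\rho_0+1/2}\exp\big(-\frac\pi\tau\sqrt{c_0t/(2R)}\big)&\text{if }\beta=\bs,\\[1mm]
\alpha\,\big((t/R)^{\alpha}-1\big)^{-1}&\text{if }\bs<\beta<\bd,\\[1mm]
1/\log(t/R)&\text{if }\beta=\bd,
\end{cases}
\]
where the second line is uniform on $[\beta_*,\bd)$ for each $\beta_*>\bs$. The best rate that holds uniformly on $[\bs,\bd)$ is $\cE(t,R)\le CR^2/\log(t/R)$.
\end{theorem}

\section{Uniform Estimates of Admissible Solutions}\label{sec:est}

By \eqref{eq:pf} and Lemma \ref{lem:polar}, $\psi$ satisfies
\begin{align}
&(c^2I-D\vphi\otimes D\vphi):D^2\psi=0\quad\text{in }\Omega,\qquad \psi_2=0\quad\text{on }\Wedge,\label{eq:psi}\\
&\psi=v_\infty(\tau\xi_1-\xi_2),\qquad G(\uu_0+D\psi)=\xi\cdot D\psi-\psi\quad\text{on }\shock,\label{eq:RH}
\end{align}
where $G$ is defined in \eqref{eq:G}. Equation \eqref{eq:psi} is preserved by even reflection across $\Wedge$.

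\subsection{Known estimates}
We use the following results of Bae--Chen--Feldman. The numbers in parentheses refer to \cite{BCF}.

\begin{proposition}[\cite{BCF}]\label{prop:BCF}
There are $C,\sigma,r_0>0$, depending only on $(\gamma,v_\infty)$, such that every admissible solution with $\beta\in[\bs,\bd)$ has the following properties.
\begin{itemize}
\item[(a)] $\Omega\subset B_C(O)$, $\|\vphi\|_{C^1(\overline\Omega)}\le C$, and $C^{-1}\le\rho\le C$ {\rm(Lemma 3.5)}.
\item[(b)] $|D\vphi_\infty|\ge1+C^{-1}$ and $|D(\vphi_\infty-\vphi)|\ge C^{-1}$ on $\shock$ {\rm(Proposition 3.7, Lemma 3.17)}.
\item[(c)] $1-|D\vphi|^2/c^2\ge C^{-1}\min\{\dist(\xi,\sonic),\,|\xi|+c_0-q_0\}$ in $\Omega$ {\rm(Proposition 3.15, Remark 3.16)}.
\item[(d)] At distance at least $r>0$ from $\{O\}\cup\sonic$, the $C^j$ norms of $\vphi$ and $\shock$ are bounded in terms of $(\gamma,v_\infty,j,r)$ {\rm(Lemma 3.18, Corollary 3.19)}.
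\item[(e)] Within distance $r_0$ of $\sonic$, their $C^{1,1}$ norms are at most $C$ {\rm(Proposition 3.26)}.
\item[(f)] If $\beta\le\bs+\sigma$, then $\|\psi\|_{C^{2,1/2}(\overline\Omega\cap B_{r_0}(O))}\le C$ and $D^2\psi(O)=0$ {\rm(Proposition 3.39)}.
\end{itemize}
\end{proposition}

We may assume $\bs+\sigma<\bd$. Let $\cA$ be the set of all admissible solutions with $\beta\in[\bs,\bd)$, to which one arbitrary admissible solution with $\beta=\bd$ may be added. By continuity, the added solution satisfies (a), and satisfies (c) away from $\sonic$, with its own constant. From now on, constants and the symbols $O(\cdot)$, $o(\cdot)$, $\asymp$ are uniform over $\cA$ unless stated otherwise, and $r_0$ is decreased when needed.

\subsection{Monotonicity properties}

\begin{lemma}\label{lem:mono}
Every admissible solution with $\beta\in[\bs,\bd]$ has the following properties.
\begin{itemize}
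\item[(a)] $\shock$ is a graph $\xi_2=f(\xi_1)$ with $0\le f'\le\tau$, and $\rho>1$ on it.
\item[(b)] $0\le-\tau\psi_2\le\psi_1$ in $\Omega$.
\item[(c)] $\psi(r,0)/r$ is nondecreasing on $(0,q_1]$. Hence $0\le\psi(\xi)\le\xi_1\psi(r,0)/r$ for $\xi_1\le r\le q_1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\beta<\bd$, (a) and (b) are contained in \cite[Lemma 2.26, Proposition 3.4, Lemma 3.6]{BCF}. Steps 1 and 2 follow those arguments and show that they cover $\bd$.

\smallskip
{\bf 1.} By (iv) and Hopf's lemma, $D(\vphi_\infty-\vphi)$ is a positive multiple of $\nu$ on $\shock$. Then (v) gives $\nu_1\ge0\ge\nu_1+\tau\nu_2$, so the shock is a graph with $0\le f'\le\tau$. The mass condition reads $(\rho-1)\partial_\nu\vphi=|D(\vphi_\infty-\vphi)|>0$. Thus $\rho\ne1$ on $\shock$, and $\rho>1$ by continuity from $P_2$.

\smallskip
{\bf 2.} Condition (v) gives $\psi_1+\tau\psi_2\ge0$, so it remains to show $\psi_2\le0$. This function vanishes on $\Wedge\cup\sonic$. Differentiating \eqref{eq:psi} and eliminating $\psi_{11}$, we see that it solves an elliptic equation without zero-order term. A positive maximum is therefore attained at an interior point $\hat\xi$ of $\shock$, where $D\psi_2$ is a negative multiple of $\nu$.

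For $\mathbf t=(1,f')$, we thus have $D^2\psi[\mathbf t,\ee_2]=0<\psi_{22}$ at $\hat\xi$. By \eqref{eq:psi}, a nonzero Hessian is indefinite, so $D^2\psi[\mathbf t,\mathbf t]<0$. Differentiating the first condition in \eqref{eq:RH} twice gives $(v_\infty+\psi_2)f''=-D^2\psi[\mathbf t,\mathbf t]$. Hence $f''(\hat\xi_1)>0$.

Let $\xi'\in\overline{\shock}$ maximize $f(\xi_1)-f'(\hat\xi_1)\xi_1$. This point lies strictly above the tangent at $\hat\xi$. It has the same normal $\nu$, even if it is an endpoint, because $f'=\tau$ at $O$ and $f'=0$ at $P_2$. So $\partial_\nu\vphi_\infty=(\uu_\infty-\xi)\cdot\nu$ is larger at $\xi'$ than at $\hat\xi$. By Lemma \ref{lem:polar}(a), the same is true of $\psi_2=J(\rho)|\nu_2|-v_\infty$. This is a contradiction.

\smallskip
{\bf 3.} We have $\psi(r,0)/r\to0$ as $r\to0$. If (c) fails, then for some $r_1\le q_1$ this quotient attains a positive maximum $p$ over $(0,r_1]$ at a point $r_*<r_1$. By (b), $p\xi_1-\psi\ge0$ in $\Omega\cap\{\xi_1<r_1\}$. This function solves \eqref{eq:psi}, regarded as a linear equation, and it vanishes with its gradient at $(r_*,0)$. By Hopf's lemma it vanishes identically, contrary to $D\psi(O)=0$.
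\end{proof}

\subsection{Scale-invariant estimates}

\begin{lemma}\label{lem:scale}
The following hold on $\cA$.
\begin{itemize}
\item[(a)] $f(r)\ge r/C$ and $\psi(r,0)\ge1/C_r$ for $r\in(0,q_1]$.
\item[(b)] If $\beta\ge\bs+\sigma$, then $|D^j\psi|+|f^{(j)}|\le C_j\,\xi_1^{1-j}$ for $0<\xi_1<r_0$ and all $j\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} Integrate ${\rm div}(\rho D\vphi-D\vphi_\infty)=-2(\rho-1)$ over $\Omega\cap\{\xi_1<r\}$. The shock contributes nothing, so
\[
v_\infty r=\int_0^{f(r)}(\rho\,\partial_{\xi_1}\vphi-\partial_{\xi_1}\vphi_\infty)(r,\xi_2)\dd\xi_2+2\int_{\Omega\cap\{\xi_1<r\}}(\rho-1)\dd\xi\le Cf(r).
\]
Next, (iv) gives $\psi(q_1,0)\ge v_\infty(\tau q_1-\eta_1)$. With $d$ as in Lemma \ref{lem:polar}(a), we have $\tau q_1-\eta_1=d(\rho_0)\sec\beta-d(\rho_1)\ge1/C$. After even reflection, $\psi\ge0$ solves a uniformly elliptic equation in the $(r/C)$--neighborhood of $[r,q_1]\times\{0\}$, with constants depending on $r$. Harnack's inequality \cite[Corollary 9.25]{GT} completes the proof of (a).

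\smallskip
{\bf 2.} For $\xi_1<2r_0$, the inequality $|D\vphi|\le c$ and \eqref{eq:pf} give
\[
|D\vphi|^2\le u_\infty^2-\tfrac{2}{\gamma+1}(u_\infty^2-1)+Cr_0 .
\]
Hence $|D(\vphi_\infty-\vphi)|\ge1/C$ there. As in \cite{BCF}, write the mass condition as $g=0$, where
\[
g(\mathbf p,\vphi,\xi)=(\rho\,\mathbf p-D\vphi_\infty)\cdot\mathbf n,\qquad \mathbf n=\frac{D\vphi_\infty-\mathbf p}{|D\vphi_\infty-\mathbf p|},\qquad \mathbf p=D\vphi .
\]
Then $D_{\mathbf p}g\cdot\mathbf n=\rho\,(1-(\mathbf p\cdot\mathbf n)^2/c^2)$. If $\beta\ge\bs+\sigma$, Proposition \ref{prop:BCF}(c) shows that, for $\xi_1<2r_0$, the arguments of $g$ stay in a compact set on which $g$ is smooth, $|D_{\mathbf p}g|\ge1/C$, and the equation is uniformly elliptic. We extend $g$ and the coefficients smoothly from a neighborhood of this set.

For $r<r_0$, the functions $\psi(r\xi)/r$ and $f(r\xi_1)/r$ are bounded in $C^1$ on $\{\frac12<\xi_1<2\}$. By (a), the rescaled shock stays away from the wedge. Theorem \ref{thm:CF} gives a $C^{1,s}$ bound up to the shock, for some $s>0$. The shock is a level set of a function whose gradient is bounded below, so it obeys the same bound. Repeated use of Theorem \ref{thm:CF} then bounds all derivatives. Near the wedge we use even reflection and the interior estimates. Scaling back gives (b).
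\end{proof}

\subsection{Equicontinuity at the vertex}

\begin{proposition}\label{prop:equi}
$D\psi(\xi)\to0$ as $\xi\to O$, uniformly over $\cA$.
\end{proposition}

\begin{proof}
For $\beta\le\bs+\sigma$ this follows from Proposition \ref{prop:BCF}(f). Take solutions $\psi^{(n)}$ with $\beta_n\to\beta\in[\bs+\sigma,\bd]$, and numbers $r_n\to0$. By Lemma \ref{lem:scale}, a subsequence of the solutions and of their shocks converges, smoothly on compact subsets of $\{0<\xi_1<r_0\}$, to a pair $(\psi,f)$. In that region the limit satisfies \eqref{eq:psi}, \eqref{eq:RH}, and the conclusions of Lemmas \ref{lem:mono} and \ref{lem:scale}. In particular, $p=\lim_{r\to0}\psi(r,0)/r\ge0$ exists.

Along a sequence $r\to0$, the functions $\psi(r\xi)/r$ converge smoothly to a solution $\psi^*$ of a uniformly elliptic equation without lower-order terms, in a domain $\{\xi_1>0,\ 0<\xi_2<f^*(\xi_1)\}$. By Lemma \ref{lem:mono}(c), $\psi^*\le p\xi_1$. On the wedge, equality holds and $\psi^*_2=0$. Hopf's lemma gives $\psi^*\equiv p\xi_1$, and then \eqref{eq:RH} yields $G(\uu_0+p\ee_1)=0$. By Lemma \ref{lem:polar}(b), $p=0$.

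For each fixed $r<r_0$, Lemma \ref{lem:mono}(c) now gives
\[
\limsup_{n\to\infty}\ \sup_{\xi_1\le2r_n}\psi^{(n)}(\xi)/\xi_1\le\psi(r,0)/r,
\]
and the right-hand side tends to $0$ with $r$. Thus $\psi^{(n)}(r_n\xi)/r_n\to0$ uniformly on $\{\frac12<\xi_1<2\}$. By Lemma \ref{lem:scale}(b) and interpolation, the gradients tend to zero as well. Since the sequences were arbitrary, the assertion follows.
\end{proof}

Differentiating the first condition in \eqref{eq:RH} gives
\begin{equation}\label{eq:slope}
\tau-f'=\frac{\psi_1+\tau\psi_2}{v_\infty+\psi_2}.
\end{equation}
So $f'(\xi_1)\to\tau$ as $\xi_1\to0$, uniformly over $\cA$.

\begin{corollary}\label{cor:exist}
An admissible solution exists for $\beta=\bd$.
\end{corollary}

\begin{proof}
Take admissible solutions with $\beta_n\uparrow\bd$. By Propositions \ref{prop:BCF}(d),(e) and \ref{prop:equi}, their gradients and the slopes of their shocks are equicontinuous up to the boundary. A subsequence therefore converges in $C^1$, and smoothly away from $\{O\}\cup\sonic$. Conditions (ii), (iv), and (v) of Definition \ref{def:adm} pass to the limit. Condition (iii) follows from Proposition \ref{prop:BCF}(c). Condition (i) follows from Proposition \ref{prop:BCF}(b) and the bounds $f'\ge0$ and $f(r)\ge r/C$.
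\end{proof}

\section{Reduction to a Half-Strip and the Limiting Profile}\label{sec:strip}

\subsection{Flattening the shock}
Let $\ell=v_\infty\tau$, and define
\begin{equation}\label{eq:flat}
y=c_0^{-1}\big(\xi-\ell^{-1}\psi(\xi)\,\ee_1\big),\qquad U(y)=c_0^{-1}\psi(\xi).
\end{equation}
By Proposition \ref{prop:equi}, near $O$ this map is strictly increasing along horizontal segments. By \eqref{eq:RH}, it sends the shock into $\{y_2=\tau y_1\}$. Hence it maps a neighborhood of $O$ in $\overline\Omega$ diffeomorphically onto a neighborhood of $0$, of uniform size, in the sector $\{0\le y_2\le\tau y_1\}$. With $F=I-\ell^{-1}\ee_1\otimes D\psi$, the chain rule gives
\begin{equation}\label{eq:chain}
D\psi=\frac{DU}{1+U_1/\ell},\qquad
\xi\cdot D\psi-\psi=c_0\frac{y\cdot DU-U}{1+U_1/\ell},\qquad
D^2\psi=\frac{F^\top D^2U\,F}{c_0(1+U_1/\ell)}.
\end{equation}
So $U$ inherits Proposition \ref{prop:BCF}(f), Lemma \ref{lem:mono}(b), Lemma \ref{lem:scale}, and Proposition \ref{prop:equi}.

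Equation \eqref{eq:psi} becomes
\begin{equation}\label{eq:U}
L_0U+\sum e_{ij}U_{ij}=0,\qquad L_0U:=\big(I-(y-M\ee_1)\otimes(y-M\ee_1)\big):D^2U,
\end{equation}
where the $e_{ij}$ are smooth functions of $(DU,U,y)$ that vanish when $(DU,U)=0$. On the wedge, $U_2=0$. Multiplying the second condition in \eqref{eq:RH} by $(1+U_1/\ell)/G_2(\uu_0)$, we obtain on the shock
\begin{equation}\label{eq:Ubc}
mU_1+U_2+\mathcal Q(DU)=\frac{c_0}{G_2(\uu_0)}\,(y\cdot DU-U),\qquad
m=\frac{1-\rho_0k^2\tau^2}{(\rho_0+1)\tau};
\end{equation}
see Lemma \ref{lem:polar}(c). Here $\mathcal Q$ is smooth, and $\mathcal Q(\mathbf p)=D^2G(\uu_0)[\mathbf p,\mathbf p]/(2G_2(\uu_0))+O(|\mathbf p|^3)$.

\subsection{Conformal coordinates}
Until the last step of \S\ref{sec:amp}, $(X,Y)$ are the coordinates of $y$ given by
\[
y=\frac{(\cc,\sn)}{N},\qquad \cc=\cos kY,\qquad \sn=\frac{\sin kY}{k},
\]
with $N$ as in \eqref{eq:XY}, $X\ge1$, and $0\le Y\le b$. The symbols $\nabla$ and $\Delta$ refer to $(X,Y)$, while $D$ refers to $y$. Put
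\[
S=\frac{\sinh kX}{k},\qquad \delta=\frac SN,\qquad N_0=\frac{\cosh kX-1}{k^2},\qquad \delta_0=\frac S{N_0}=k\coth\frac{kX}2,
\]
and, for any function $U$,
\[
P=\cc\,U_1+\sn\,U_2,\qquad Q=-k^2\sn\,U_1+\cc\,U_2 .
\]

\begin{lemma}\label{lem:coord}
The following hold uniformly for $\beta\in[\bs,\bd]$.
\begin{itemize}
\item[(a)] $N=N_0+O(1)\asymp|y|^{-1}$, $N\ge N_0\ge X^2/2$, $\delta=\delta_0(1+O(X^{-2}))$, $\delta^2\asymp k^2+|y|$, and
\begin{equation}\label{eq:d0}
\delta_0\ge2/X,\qquad 0\le\delta_0^2-k^2=2/N_0\le4/X^2 .
\end{equation}
\item[(b)] $|\nabla\log\delta|\le C/S\le C/X$. The derivatives of each positive order of $\log\delta$ and $\log N$ are bounded.
\item[(c)] The first derivatives transform by
\begin{equation}\label{eq:PQ}
U_X=-\frac\delta NP,\quad U_Y=\frac1N\Big(Q-\frac{M\sn}NP\Big),\quad U_1=\cc P-\sn Q,\quad U_2=k^2\sn P+\cc\,Q .
\end{equation}
Hence each $\partial_{y_i}$ is $N/\delta$ times a vector field in $(X,Y)$ whose coefficients are bounded in every $C^j$.
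\item[(d)] With $Z=U/\delta$,
\begin{equation}\label{eq:L0}
L_0U=NS\,(\Delta Z-2S^{-2}Z)=N^2(\Delta U-2\nabla\log\delta\cdot\nabla U).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $N=N_0+M(1-\cc)/k^2+1/(1+M)$ and $S^2=N_0(k^2N_0+2)$. We also have $N_X=S$, $N_Y=M\sn$, $\cc^2+k^2\sn^2=1$, and
\begin{equation}\label{eq:S2}
S^2=k^2N^2+2MN\cc-1-M^2\sn^2 .
\end{equation}
Therefore
\[
\partial_X\log\delta=\frac{1+M^2\sn^2-MN\cc}{SN},\qquad \partial_Y\log\delta=-\frac{M\sn}{N}.
\]
Together with $(\log S)''=-S^{-2}$, these formulas give (b). Part (c) follows from
\[
N\partial_Xy=-Sy,\qquad N\partial_Yy=(-k^2\sn,\cc)-M\sn\,y .
\]
Inserting \eqref{eq:S2} into these expressions gives
\[
N^2(\partial_Xy\otimes\partial_Xy+\partial_Yy\otimes\partial_Yy)=I-(y-M\ee_1)\otimes(y-M\ee_1).
\]
So the first two operators in \eqref{eq:L0} have the same principal part. Both annihilate $U=1,y_1,y_2$, because $\cosh(kX)/S$, $\cc/S$, and $\sn/S$ solve $\Delta Z=2S^{-2}Z$. Their difference is a first-order operator that annihilates all affine functions, and hence is zero. The last expression in \eqref{eq:L0} follows by the product rule.
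\end{proof}

Denote the cells of the strip by $\cC_T=[T-1,T+1]\times[0,b]$. The large constant $T_0$ below is increased when needed.

\begin{lemma}\label{lem:strip}
We have $\|\delta^{-2}(U,DU)\|_{C^{1,1/2}(\cC_T)}\to0$ as $T\to\infty$. For $X\ge T_0$,
\begin{equation}\label{eq:strip}
\begin{aligned}
&\mathcal LU:=\Delta U+\mathbf a:\nabla^2U+\mathbf a'\cdot\nabla U=0,\\
&U_Y=0\ \text{ on }\{Y=0\},\qquad U_X=BU_Y+B_0U\ \text{ on }\{Y=b\}.
\end{aligned}
\end{equation}
Here $\|(\mathbf a,\mathbf a')\|_{C^{1,1/2}(\cC_T)}\to0$, the coefficients $B$ and $B_0$ are bounded in $C^{1,1/2}$, and
\begin{equation}\label{eq:B}
B=\delta\big(\rho_0\tau+O(X^{-2}+|DU|)\big)>0,\qquad 0<B_0\le CX^{-2}.
\end{equation}
Moreover, $U\ge0$, $U(X,0)>0$, $U_X\le0$, and $U_Y\le0$.
\end{lemma}

\begin{proof}
We have $|\nabla^jy|\le C_j|y|$. If $\beta\le\bs+\sigma$, Proposition \ref{prop:BCF}(f) gives $\|(U,DU)\|_{C^{1,1/2}(\cC_T)}\le C|y|^{3/2}$, while $\delta^2\ge|y|/C$. If $\beta\ge\bs+\sigma$, then $\delta\ge1/C$. In this case $(U,DU)$ tends to zero by Proposition \ref{prop:equi} and is bounded in every $C^j(\cC_T)$ by Lemma \ref{lem:scale}(b), so we can interpolate. This proves the first assertion. Dividing \eqref{eq:U} by $N^2$ and using Lemma \ref{lem:coord}, we obtain the equation and the bounds on its coefficients.

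On $\{Y=b\}$ we have $\sn=\tau\cc$ and $\cc^2(1+k^2\tau^2)=1$. Hence \eqref{eq:PQ} and the value of $m$ give
\[
mU_1+U_2=\cc\big((m+k^2\tau)P+(1-m\tau)Q\big)=\frac{P+\rho_0\tau Q}{(\rho_0+1)\tau\cc}.
\]
Write $\mathcal Q(DU)=\mathbf q(DU)\cdot DU$ with $\mathbf q$ smooth and $\mathbf q(0)=0$, and note that $y\cdot DU=P/N$. Then \eqref{eq:Ubc} reads
\[
\big(1+O(N^{-1}+|DU|)\big)P+\big(\rho_0\tau+O(|DU|)\big)Q+b_0U=0
\]
with a constant $b_0\asymp1$. Substituting $P=-NU_X/\delta$ and $Q=NU_Y+M\sn P/N$ gives the condition on $\{Y=b\}$ and \eqref{eq:B}.

Finally, $0\le-\tau U_2\le U_1$ and $0\le\sn\le\tau\cc$ imply $P\ge0\ge Q$. So $U_X,U_Y\le0$ by \eqref{eq:PQ}. The positivity of $U(X,0)$ is Lemma \ref{lem:scale}(a).
\end{proof}

\subsection{The limiting profile}
When $k$ is small, the boundary condition on $\{Y=b\}$ is almost tangential, and no uniform Harnack inequality holds up to that side. The sign of $U_Y$ allows us to do without one.

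\begin{proposition}\label{prop:profile}
As $T\to\infty$,
\begin{equation}\label{eq:profile}
\Big\|\frac{U}{U(T,0)}-e^{-\lambda(X-T)}\cos\lambda Y\Big\|_{C^2(\cC_T)}\longrightarrow0 .
\end{equation}
Moreover, $U(X,b)\le C\delta_0(X)\,U(X,0)$ for $X\ge T_0$.
\end{proposition}

\begin{proof}
The argument has three steps.

\smallskip
{\bf 1.} \emph{Compactness.} Reflect $U$ evenly across $\{Y=0\}$, and apply the interior Harnack inequality along this line. Since $U_Y\le0$,
\[
0\le U(X,Y)\le U(X,0)\le C^{1+|X-T|}\,U(T,0)\qquad\text{for }X,T\ge T_0 .
\]
Theorem \ref{thm:ADN} does not require obliqueness, so it gives
\begin{equation}\label{eq:schauder}
\|U\|_{C^{2,1/2}(\cC_T)}\le CU(T,0).
\end{equation}

{\bf 2.} \emph{Exponential decay.} Choose $\lambda_0>0$ so small that $2\lambda_0b\le\frac\pi3$ and $2B\tan(2\lambda_0b)<1$. For $X\ge T$, let
\[
V=2U(T,0)\,e^{-\lambda_0(X-T)}\cos(2\lambda_0Y).
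\]
Since $\Delta V=-3\lambda_0^2V$, we have $\mathcal LV<0$ if $T\ge T_0$. Also, $U-V\le0$ at $X=T$, and $U-V\to0$ as $X\to\infty$.

A positive maximum of $U-V$ cannot occur where $0\le Y<b$, because $\mathcal L(U-V)>0$; for $Y=0$ we use the reflection. At a maximum on $\{Y=b\}$ we would have $V_X=U_X\ge BU_Y\ge BV_Y$, contrary to the choice of $\lambda_0$. Therefore
\begin{equation}\label{eq:decay}
U(X,Y)\le2e^{-\lambda_0(X-T)}U(T,0)\qquad\text{for }X\ge T\ge T_0 .
\end{equation}
Since $\delta_0$ is decreasing, \eqref{eq:B}, \eqref{eq:schauder}, and \eqref{eq:decay} give
\[
U(T,b)=-\int_T^\infty U_X(X,b)\dd X\le\int_T^\infty B\,|U_Y(X,b)|\dd X\le C\delta_0(T)U(T,0).
\]

{\bf 3.} \emph{Identification of the limit.} Take solutions in $\cA$ with $\beta_n\to\beta$, and $T_n\to\infty$. By Step 1, a subsequence of $U^{(n)}(T_n+X,Y)/U^{(n)}(T_n,0)$ converges locally in $C^2$ to a harmonic function $U^*$ on $\R\times[0,b]$. By \eqref{eq:d0} and \eqref{eq:B},
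\[
U^*_Y=0\ \text{ on }\{Y=0\},\qquad U^*_X=\rho_0k\tau\,U^*_Y\ \text{ on }\{Y=b\}.
\]
Also $U^*_X,U^*_Y\le0$ and $U^*(0,0)=1$. By \eqref{eq:decay}, $U^*\to0$ as $X\to\infty$.

The function $W^*=-U^*_X+iU^*_Y$ is holomorphic in $X+iY$, is not identically zero, and takes values in the closed fourth quadrant. It maps the lower side into $[0,\infty)$ and, by \eqref{eq:exps}, the upper side into $e^{-i\lambda b}[0,\infty)$. By Schwarz reflection it is holomorphic across both sides. It has no zero in the closed strip, since near a zero its argument would cover an interval of length $\pi$.

Thus $\arg W^*$ is a bounded harmonic function with boundary values $0$ and $-\lambda b$. Hence $\arg W^*=-\lambda Y$, and $W^*$ is a positive multiple of $e^{-\lambda(X+iY)}$. The normalization and the decay force $U^*=e^{-\lambda X}\cos\lambda Y$. Since $\lambda$ and $b$ are continuous in $\beta$, this proves \eqref{eq:profile} uniformly over $\cA$.
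\end{proof}

\section{Asymptotics at the Vertex -- Proof of Theorem \ref{thm:law}}\label{sec:amp}

\subsection{The amplitude equation}
The errors in \eqref{eq:profile} need not be summable over the cells, so that estimate does not determine the size of $U$. We therefore look for an averaged quantity whose evolution has integrable errors.

Let $Z=U/\delta$ and $W=-Z_X+iZ_Y$. By Proposition \ref{prop:profile} and Lemma \ref{lem:coord}(b), $W=\lambda Z(X,0)(e^{-i\lambda Y}+o(1))$. So $\log W$ is defined for $X\ge T_0$. Since $U_Y=\delta_Y=0$ on $\{Y=0\}$, we have $\arg W=0$ there. Define
\[
w(X)=N_0(X)\exp\Big(\frac1b\int_0^b\log|W(X,Y)|\dd Y\Big)=\frac{\lambda N}{\delta}\,U(X,0)\,(1+o(1)).
\]
By \eqref{eq:PQ} and \eqref{eq:profile}, $P=w(\cos\lambda Y+o(1))$ and $Q=-w(k\sin\lambda Y+o(1))$. Consequently,
\begin{equation}\label{eq:DU}
DU=w\big((\cos\mu Y,-k\sin\mu Y)+o(1)\big),\qquad
U=\frac{\delta w}{\lambda N}(\cos\lambda Y+o(1)),\qquad |D^2U|\le\frac{CNw}{\delta}.
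\end{equation}
In particular, $w/\delta_0^2\to0$ by Lemma \ref{lem:strip}. By Lemma \ref{lem:scale}(a),
\begin{equation}\label{eq:wT}
C_T^{-1}\le w(T)\le C\qquad\text{for each }T\ge T_0 .
\end{equation}
Let $\Pi(X)=\big((1-e^{-kX})/k\big)^{2\rho_0+2}$, so that $\Pi'/\Pi=(\rho_0+1)(\delta_0-k)$. Let $\kappa_*$ be the value of $k/K$ at $\bd$.

\begin{lemma}\label{lem:ode}
For $X\ge T_0$,
\begin{equation}\label{eq:ode1}
\frac{w'}w=-\mu+\frac{\Pi'}\Pi+O\big(X^{-2}+\delta_0^{-2}w\big).
\end{equation}
As $(\beta,X)\to(\bd,\infty)$,
\begin{equation}\label{eq:ode2}
\frac{w'}w=-\mu-(\kappa_*+o(1))\,w+O(X^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} We have $(\partial_X+i\partial_Y)\log W=-\Delta Z/W$. Take the real part, integrate in $Y$, and use $N_0'/N_0=\delta_0$. This gives the exact identity
\begin{equation}\label{eq:id}
\frac{w'}w=\delta_0+\frac1b\arg W(X,b)-\frac1b\int_0^b\re\frac{\Delta Z}W\dd Y .
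\end{equation}
Since $|W|\asymp w/N$ and $|e_{ij}|\le Cw$, it follows from \eqref{eq:U}, \eqref{eq:L0}, and \eqref{eq:DU} that
\begin{equation}\label{eq:interior}
\Big|\frac{\Delta Z}W\Big|\le\frac C{S^2}+\frac{C|D^2U|}{S}\le C\big(X^{-2}+\delta_0^{-2}w\big).
\end{equation}

{\bf 2.} On $\{Y=b\}$, the boundary condition in \eqref{eq:strip} gives
\[
\delta W=-U_Y\,(B-i)+O\big((B_0+S^{-1})U\big).
\]
By Proposition \ref{prop:profile}, $-U_Y\asymp U(X,0)$ and $U/S\le CU(X,0)/N_0$ there. Hence, by \eqref{eq:B},
\[
\arg W(X,b)=-\arccot B+O(X^{-2})=-\arccot(\rho_0\tau\delta_0)+O(X^{-2}+w).
\]
The mean value theorem and $\tau=b(1+O(k^2))$ show that
\[
\arccot(\rho_0\tau\delta_0)=\lambda b-\rho_0b\,(\delta_0-k)\big(1+O(\delta_0^2)\big).
\]
By \eqref{eq:d0}, $\delta_0(\delta_0-k)\le4X^{-2}$. So, up to the errors allowed in \eqref{eq:ode1}, the right-hand side of \eqref{eq:id} is
\[
\delta_0-\lambda+\rho_0(\delta_0-k)=-\mu+(\rho_0+1)(\delta_0-k).
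\]
This proves \eqref{eq:ode1}.

\smallskip
{\bf 3.} Now let $(\beta,X)\to(\bd,\infty)$. Then $k\ge1/C$, so $\delta-k$, $\delta_0-k$, and $1/S$ are $O(X^{-2})$. Also $\mu\to0$ and $m\to0$.

On $\cC_T$, both $U/U(T,0)$ and the linear function $y_1/y_1(T,0)$ differ from $e^{-k(X-T)}\cos kY$ by $o(1)$ in $C^2$. Since $D^2y_1=0$, it follows that $D^2U=o(Nw)$. By the first inequality in \eqref{eq:interior}, the integral in \eqref{eq:id} is $o(w)+O(X^{-2})$.

By \eqref{eq:DU}, $DU=w(\ee_1+o(1))$. Dividing \eqref{eq:Ubc} by $U_1$, we find on $\{Y=b\}$ that
\[
-U_2/U_1=m+(\kappa+o(1))\,w+O(X^{-2}),
\]
where $\kappa$ is the value of $G_{11}(\uu_0)/(2G_2(\uu_0))$ at $\bd$. By \eqref{eq:PQ},
\[
NW=P+iQ/k+O(X^{-2}w)=e^{-ikY}(U_1+iU_2/k)+O(X^{-2}w).
\]
The definitions of $\mu$ and $m$ give $\tan(\mu b)=m/k$. Therefore
\[
\arg W(X,b)=-kb-\mu b-(\kappa/k+o(1))\,w+O(X^{-2}).
\]
Since $\kappa/(kb)=\kappa_*$ at $\bd$ by Lemma \ref{lem:polar}(d), substitution into \eqref{eq:id} proves \eqref{eq:ode2}.
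\end{proof}

\subsection{Proof of Theorem \ref{thm:law}}
Existence at $\bd$ is Corollary \ref{cor:exist}. The remaining assertions are proved in four steps.

\smallskip
{\bf 1.} \emph{Away from the detachment angle.} Let $\mu\ge\mu_1>0$; in this step, constants may depend on $\mu_1$. Since $\Pi'/\Pi\le C/X$ and $w/\delta_0^2\to0$, \eqref{eq:ode1} gives $w'/w\le-\mu_1/2$ for $X\ge T_1$, where $T_1$ is large. So $w$ decays exponentially. As $\delta_0^{-2}\le X^2$, the whole error in \eqref{eq:ode1} is then $O(X^{-2})$. Integrating, and using \eqref{eq:wT} at $T_1$, we obtain
\begin{equation}\label{eq:step1}
w=A\,\cR(X)\,(1+O(X^{-1}))\qquad\text{with }A\asymp1 .
\end{equation}
This defines $A$ for every solution with $\beta<\bd$.

\smallskip
{\bf 2.} \emph{Near the detachment angle.} Denote the term $O(X^{-2})$ in \eqref{eq:ode2} by $E(X)$, and set
\[
I(X)=\exp\Big(-\int_X^\infty E\Big)=1+O(X^{-1}),\qquad n=\frac Iw .
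\]
Then \eqref{eq:ode2} becomes the linear equation $n'=\mu n+(\kappa_*+o(1))I$. Given $\eps>0$, choose $\mu_1$ and $T$ so that
\[
|n'-\mu n-\kappa_*|\le\eps\qquad\text{for }\mu\le\mu_1,\ X\ge T .
\]
The function $n_0=(e^{\mu X}-1)/\mu$, which is $X$ if $\mu=0$, solves $n_0'=\mu n_0+1$. By \eqref{eq:wT} and variation of constants,
\[
|n-\kappa_*n_0|\le C_Te^{\mu X}+\eps n_0\le\big(C_T(\mu+X^{-1})+\eps\big)n_0 .
\]
Hence $wn_0\to1/\kappa_*$ as $(\beta,X)\to(\bd,\infty)$. Since $\cR=\Pi/n_0$ and $\Pi k^{2\rho_0+2}\to1$, this means that
\begin{equation}\label{eq:step2}
w/\cR\to A_{\rm d}\qquad\text{as }(\beta,X)\to(\bd,\infty).
\end{equation}

{\bf 3.} \emph{Uniformity.} Set $A=A_{\rm d}$ when $\beta=\bd$. Given $\eps>0$, \eqref{eq:step2} provides $\mu_2>0$ and $T_2$ such that $|w/\cR-A_{\rm d}|\le\eps$ for $\mu\le\mu_2$ and $X\ge T_2$. Letting $X\to\infty$ gives $|A-A_{\rm d}|\le\eps$. Thus $|w/\cR-A|\le2\eps$ in the same range. For $\mu\ge\mu_2$ we use \eqref{eq:step1}. We conclude that $A\asymp1$, that $A\to A_{\rm d}$ as $\beta\to\bd$, and that
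\[
w=A\,\cR(X)\,(1+o(1))\qquad\text{uniformly over }\cA .
\]

{\bf 4.} \emph{Return to the variable $\xi$.} By \eqref{eq:flat} and \eqref{eq:DU}, the points $y$ and $\xi/c_0$ are joined by a horizontal segment in the sector, of length $U/\ell\le C\delta w/N=o(|y|)$. By Lemma \ref{lem:coord}(a),(c), their coordinates $(X,Y)$ differ by $O(w)=o(1)$. The logarithmic derivatives of $\cR$, $N$, and $\delta$ are bounded. So we may evaluate $(X,Y)$ as in \eqref{eq:XY}. Now \eqref{eq:chain} and \eqref{eq:DU} give \eqref{eq:law}, together with
\begin{equation}\label{eq:psilaw}
\psi=\frac{c_0\delta}{\lambda N}\,A\,\cR(X)\,(\cos\lambda Y+o(1)).
\end{equation}
This completes the proof.\qed

\section{Regularity and Decay Rates -- Proof of Theorems \ref{thm:reg} and \ref{thm:rate}}\label{sec:reg}

\subsection{Proof of Theorem \ref{thm:reg}}
In Steps 1--4 the solution is fixed.

\smallskip
{\bf 1.} \emph{Higher derivatives.} On $\cC_T$, let $\hat U=U/U(T,0)$. By Lemma \ref{lem:coord}, $\delta^{-2}(U,DU)$ is the small number $w(T)/\delta_0(T)^2$ times a linear expression in $(\hat U,\nabla\hat U)$ whose coefficients are bounded in every $C^j$. Thus \eqref{eq:strip} is a quasilinear problem for $\hat U$ whose structure functions are smooth, with bounds independent of $T$. In the linearized boundary operator on $\{Y=b\}$, the coefficient of $\partial_X$ is $1+o(1)$.

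By \eqref{eq:schauder}, $\hat U$ is bounded in $C^{2,1/2}$. Differentiate the problem in $X$, apply Theorem \ref{thm:ADN}, and solve the equation for $\hat U_{YY}$. By induction, $\|\hat U\|_{C^j(\cC_T)}\le C_j$ for all $j$. With Lemma \ref{lem:coord}(c), \eqref{eq:chain}, and $c_0\partial_{\xi_i}=\partial_{y_i}-\ell^{-1}\psi_i\partial_{y_1}$, this gives
\begin{equation}\label{eq:high}
|D^j\psi|\le C_j\,(N/\delta)^{j-1}\,\cR(X)\qquad\text{for }j\ge1 .
\end{equation}

{\bf 2.} \emph{Case I.} Here $\mu=\pi/(2\tau)$ and $\cR\sim\mu X^{2\rho_0+2}e^{-\mu X}$. By \eqref{eq:inv}, $X=\sqrt{2c_0/\xi_1}+o(1)$, so \eqref{eq:law} is the stated formula. Since $N/\delta\asymp X^3$, \eqref{eq:high} shows that every derivative of $\psi$ tends to zero at $O$. By \eqref{eq:slope}, the same holds for $f-\tau\xi_1$.

\smallskip
{\bf 3.} \emph{Case II.} Here $e^{-kX}\sim|z|/(2k^2c_0)$, $c_0/N=|z|$, $\delta\to k$, and $\lambda Y=(1+\alpha)\arg z$. So \eqref{eq:psilaw} is the expansion of $\psi$. By \eqref{eq:high}, $|D^j\psi|\le C_j|\xi|^{1+\alpha-j}$. Interpolation on dyadic pieces of $\Omega$ then shows that the $j$th derivatives of the remainder are $o(|\xi|^{1+\alpha-j})$.

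The expansion of $f$ follows from $v_\infty(\tau\xi_1-f)=\psi(\xi_1,f)$, and $a'>0$ because $\cos\lambda b>0$. The differentiated expansions give the $C^{1+\alpha}$ regularity. If $\alpha\notin\mathbb N$ and $\alpha'>\alpha$, a $C^{1+\alpha'}$ function of $\xi_1$ which is $O(\xi_1^{1+\alpha})$ must be $o(\xi_1^{1+\alpha})$. Neither $\psi(\xi_1,0)$ nor $f-\tau\xi_1$ has this property.

\smallskip
{\bf 4.} \emph{Case III.} Since $kX=\log(1/|\xi|)+O(1)$, we have $A_{\rm d}\cR\sim K/\log(1/|\xi|)$. With \eqref{eq:slope}, this gives both formulas, and they exclude Dini continuity. By \eqref{eq:high},
\[
|D\psi|+|\xi|\,|D^2\psi|\le C/\log(1/|\xi|).
\]
To estimate $|D\psi(\xi)-D\psi(\xi')|$, use the bound on $D\psi$ if $|\xi-\xi'|\ge|\xi|/C$, and the bound on $D^2\psi$ otherwise. In both cases the result is $C/\log(1/|\xi-\xi'|)$.

\smallskip
{\bf 5.} The quantities $\rho_0$, $k$, and $\tau$ increase with $\beta$. Hence $1+\alpha=\arccot(\rho_0k\tau)/\arctan(k\tau)$ decreases strictly, from $\infty$ to $1$. The inequality $\alpha\ge1$ is equivalent to $(2\rho_0+1)k^2\tau^2\le1$, which gives the $C^{1,1}$ criterion.

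Finally, as $(\beta,\xi)\to(\bd,O)$, Theorem \ref{thm:law} gives $D\psi=K\alpha(e^{\alpha kX}-1)^{-1}(\ee_1+o(1))$. The logarithmic derivative of $s\mapsto(e^{\alpha s}-1)/\alpha$ is at most $\alpha+1/s$. So $kX$ may be replaced by $\log(1/|\xi|)$, and \eqref{eq:cross} follows.\qed

\subsection{Proof of Theorem \ref{thm:rate}}
Let $r=R/t$ be small, and let $\Omega_r=\Omega\cap\{\xi_1<r\}$.

\smallskip
{\bf 1.} In $\{\xi_1<r\}$, the two flows differ only in $\Omega_r$ and in the gap between $\shock$ and $\mathcal S_0$. In $\Omega_r$, \eqref{eq:law} and \eqref{eq:psilaw} give $\psi\le C|D\psi|$, and so $|\rho-\rho_0|\le C|D\psi|$. Also $|D\psi|\asymp\psi_1$ by Lemma \ref{lem:mono}(b). In the gap, the integrand is a positive constant, and the height of the gap is $\psi(\xi_1,f)/v_\infty$. Since $f'\asymp1$, integration in $\xi_1$ gives
\[
\frac{\cE(t,R)}{t^2}\asymp\int_{\Omega_r}\psi_1\dd\xi+\int_0^r\psi(\xi_1,f)\,f'\dd\xi_1=\int_0^{f(r)}\psi(r,\xi_2)\dd\xi_2 .
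\]

{\bf 2.} By \eqref{eq:PQ}, $\partial_{y_2}X=-\sn\,(k^2N+M\cc)/\delta=O(N\delta)$. So $X$ varies by $O(1)$ along the segment $\{\xi_1=r\}$. On the part $\xi_2\le\tau r/2$ of this segment, $\cos\lambda Y\ge1/C$. By \eqref{eq:psilaw} and Lemma \ref{lem:coord}(a), the last integral is therefore comparable to $r^2\sqrt{k^2+r}\,\cR(X)|_{\xi=(r,0)}$. This is \eqref{eq:E}.

\smallskip
{\bf 3.} The three special cases follow from \eqref{eq:inv}, as in the previous proof. For the last assertion, we have $\alpha/(r^{-\alpha}-1)\le1/\log(1/r)$, which covers $\beta\ge\bs+\sigma$. For $\beta\le\bs+\sigma$, Proposition \ref{prop:BCF}(f) and \eqref{eq:law} give $\cR\le Cr^{3/2}$. No better rate is uniform, since $\alpha/(r^{-\alpha}-1)\to1/\log(1/r)$ as $\beta\to\bd$.\qed

\appendix
\section{The Shock Polar}

Define
\begin{equation}\label{eq:G}
G(\uu)=H(|\uu-\uu_\infty|)+\tfrac12(|\uu|^2-u_\infty^2),\qquad H=h\circ J^{-1}.
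\end{equation}

\begin{lemma}\label{lem:polar}
Let $\beta\in[\bs,\bd]$.
\begin{itemize}
\item[(a)] On a shock with upstream state $\vphi_\infty$ and downstream density $\rho>1$, we have $|D(\vphi_\infty-\vphi)|=J(\rho)$ and $\partial_\nu\vphi_\infty=d(\rho):=\rho J(\rho)/(\rho-1)$. Both functions are strictly increasing, and \eqref{eq:RH} holds.
\item[(b)] $G(\uu_0)=0$, and $G(\uu_0+p\ee_1)\ne0$ for $p>0$.
\item[(c)] $G_2(\uu_0)>0$ and $G_1(\uu_0)/G_2(\uu_0)=m$, with $m$ as in \eqref{eq:Ubc}.
\item[(d)] At $\beta=\bd$, the number $\kappa=G_{11}(\uu_0)/(2G_2(\uu_0))$ equals $k^2b/K$.
\end{itemize}
\end{lemma}

\begin{proof}
A dot denotes the derivative with respect to $\log\rho$.

\smallskip
{\bf 1.} Let $u_n=\partial_\nu\vphi$. The jump conditions are $d=\rho u_n$ and $2h=d^2-u_n^2$. So $u_n^2=2h/(\rho^2-1)$ and $d-u_n=J$. Since $2h\le2c^2\log\rho<c^2(\rho^2-1)$, we have $u_n<c$. Differentiation gives
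\begin{equation}\label{eq:dots}
J\dot J=\frac{\rho-1}{\rho+1}(c^2+\rho u_n^2)>0,\qquad
\frac{\dot d}{d}=\frac1{\rho^2-1}\Big(\frac{c^2}{u_n^2}-1\Big)>0 .
\end{equation}
The Bernoulli law in \eqref{eq:pf} reads $h(\rho)+\frac12(|\uu_0+D\psi|^2-u_\infty^2)=\xi\cdot D\psi-\psi$. This gives (a).

\smallskip
{\bf 2.} The set $\{G=0\}\setminus\{\uu_\infty\}$ is the steady shock polar. By its convexity \cite[Lemma A.1, Remark A.2]{BCF}, the ray along the wedge meets it only at the weak and strong states, which coincide at detachment. The weak state has the larger speed. This proves (b).

\smallskip
{\bf 3.} At $\uu_0$ we have $u_n=q_0\sin\beta$ and $DG=\uu_0-H'(J)\,(\sin\beta,-\cos\beta)$. By \eqref{eq:dots}, $H'(J)=(\rho_0+1)u_n/(1+\rho_0M^2\sin^2\beta)$. Hence
\[
DG(\uu_0)=\frac{q_0\big(\cos^2\beta-\rho_0k^2\sin^2\beta,\ (\rho_0+1)\sin\beta\cos\beta\big)}{1+\rho_0M^2\sin^2\beta},
\]
which proves (c).

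\smallskip
{\bf 4.} Fix $\uu_\infty$, and move along the polar near the detachment state. Write $\uu=q(\cos\vartheta,\sin\vartheta)$, and define $M,k,\tau,m$ at each point relative to its own velocity. By (c), $q\dd\vartheta=-m\dd q$. At detachment $m=\vartheta=0$, and the polar has the form $u_2=-\kappa(u_1-q_0)^2+\cdots$. Thus $2\kappa={\rm d}m/{\rm d}q$. Since $q\dot q=-c^2$,
\[
\kappa=\frac{M^2}{2q_0\tau(\rho_0+1)}\ \frac{{\rm d}\log(\rho k^2\tau^2)}{{\rm d}\log\rho}.
\]
Along the polar, $2k\dot k=2+(\gamma-1)M^2$ and $\rho\tau=d/\sqrt{u_\infty^2-d^2}$. Therefore, by \eqref{eq:dots} and \eqref{eq:detach},
\[
\frac{{\rm d}\log(\rho k^2\tau^2)}{{\rm d}\log\rho}
=\frac{2+(\gamma-1)M^2}{k^2}-1+2(1+\rho_0^2\tau^2)\frac{\dot d}d
=\frac{1+\gamma M^2}{k^2}+\frac{2(\rho_0+k^2)}{(\rho_0-1)M^2}.
\]
Since $k\tau=\rho_0^{-1/2}$ and $kb=\arctan(\rho_0^{-1/2})$, comparison with \eqref{eq:K} proves (d).
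\end{proof}

\section{Elliptic Equations in Two Variables}

\begin{theorem}[{\cite[Theorems 4.2.1, 4.3.2, 4.3.4, Corollary 4.3.5]{CF}; see also \cite[Appendix C]{BCF}}]\label{thm:CF}
Let $\mathcal D=B_R\cap\{x_2>F(x_1)\}$, where $F\in C^1$, $F(0)=0$, and $|F'|\le C_0$. Let $u\in C^3(\mathcal D)\cap C^1(\overline{\mathcal D})$ satisfy $\|u\|_{C^1}\le C_0$ and
\[
\sum A_{ij}(Du,u,x)u_{ij}=0\ \text{ in }\mathcal D,\qquad g(Du,u,x)=0\ \text{ on }\{x_2=F(x_1)\},
\]
with $A_{ij}$ and $g$ smooth. Assume that, along $u$ and throughout $\overline{\mathcal D}$, the equation is uniformly elliptic and $|D_{\mathbf p}g|\ge1/C_0$.

Then $u$ is bounded in $C^{1,s}(\mathcal D\cap B_{R/2})$ for some $s\in(0,1)$. If $F\in C^{j,s}$ with $j\ge1$, then $u$ is bounded in $C^{j+1,s}(\mathcal D\cap B_{R/4})$. The corresponding interior estimates also hold. The bounds depend only on $R$, $C_0$, $j$, the ellipticity constants, and the relevant norms of $A_{ij}$, $g$, and $F$.
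\end{theorem}

\begin{theorem}[{\cite[\S7]{ADN}}]\label{thm:ADN}
Let $j\ge0$, and let $u\in C^{j+2,1/2}$ solve, in a closed half-disk, a linear uniformly elliptic equation $Lu=F$ with real $C^{j,1/2}$ coefficients. Suppose that $\mathbf b\cdot\nabla u+b_0u=F_0$ on the flat side, with real $C^{j+1,1/2}$ coefficients and $|\mathbf b|\ge1/C_0$. Then, on each smaller concentric half-disk,
\[
\|u\|_{C^{j+2,1/2}}\le C\big(\|u\|_{C^0}+\|F\|_{C^{j,1/2}}+\|F_0\|_{C^{j+1,1/2}}\big),
\]
where the norms on the right are taken over the larger half-disk. The constant depends only on $j$, $C_0$, the radii, the ellipticity constants, and the norms of the coefficients.
\end{theorem}

The complementing condition of \cite{ADN} holds here for every direction of $\mathbf b$, including the tangential one. Indeed, in two variables it requires only that $b_1+b_2\zeta\ne0$ for the non-real characteristic root $\zeta$, and this holds uniformly when $|\mathbf b|\ge1/C_0$.

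\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I}, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{BCF} M. Bae, G.-Q. Chen, and M. Feldman, \emph{Prandtl--Meyer reflection configurations, transonic shocks, and free boundary problems}, Mem. Amer. Math. Soc. 301 (2024); arXiv:1901.05916. Statement numbers refer to the arXiv text.

\bibitem{Bu} A. Busemann, \emph{A review of analytical methods for the treatment of flows with detached shocks}, NACA Technical Note 1858, 1949.

\bibitem{CCF} G.-Q. Chen, J. Chen, and M. Feldman, \emph{Transonic flows with shocks past curved wedges for the full Euler equations}, arXiv:1505.04416.

\bibitem{CCHLW} G.-Q. Chen, A. Cliffe, F. Huang, S. Liu, and Q. Wang, \emph{Global solutions of the two-dimensional Riemann problem with four-shock interactions for the Euler equations for potential flow}, arXiv:2305.15224.

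\bibitem{CF} G.-Q. Chen and M. Feldman, \emph{The Mathematics of Shock Reflection-Diffraction and von Neumann's Conjectures}, Annals of Mathematics Studies 197, Princeton University Press, 2018.

\bibitem{CFX} G.-Q. Chen, M. Feldman, and W. Xiang, \emph{Convexity of self-similar transonic shocks and free boundaries for the Euler equations for potential flow}, Arch. Ration. Mech. Anal. 238 (2020); arXiv:1803.02431.

\bibitem{E1} V. Elling, \emph{Counterexamples to the sonic criterion}, Arch. Ration. Mech. Anal. 194 (2009); arXiv:0810.2137.

\bibitem{E2} V. Elling, \emph{Non-existence of strong regular reflections in self-similar potential flow}, J. Differential Equations 252 (2012); arXiv:1104.0330.

\bibitem{EL} V. Elling and T.-P. Liu, \emph{Supersonic flow onto a solid wedge}, Comm. Pure Appl. Math. 61 (2008), 1347--1448.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

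\bibitem{Gu} K. G. Guderley, \emph{The Theory of Transonic Flow}, Pergamon Press, 1962.

\bibitem{La} G. Lai, \emph{Stability of oblique sonic shocks in steady supersonic potential flow past a wedge}, arXiv:2609.30666.

\bibitem{Li} M. J. Lighthill, \emph{The diffraction of blast I}, Proc. Roy. Soc. London Ser. A 198 (1949), 454--470.

\bibitem{Pr} L. Prandtl, \emph{Allgemeine \"Uberlegungen \"uber die Str\"omung zusammendr\"uckbarer Fl\"ussigkeiten}, Z. Angew. Math. Mech. 16 (1936), 129--142.

\bibitem{Wa} S. E. Warschawski, \emph{On conformal mapping of infinite strips}, Trans. Amer. Math. Soc. 51 (1942), 280--335.

\end{thebibliography}

\end{document}
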